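\documentclass[a4paper,11pt]{article}
\usepackage[T1]{fontenc}
\usepackage[margin=2.7cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,booktabs}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\IR}{\mathbb{R}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\Dist}{\mathcal{D}}
\newcommand{\suc}{\mathsf{succ}}
\newcommand{\cons}{\mathsf{cons}}
\newcommand{\Stable}{\mathsf{Stable}}
\newcommand{\NL}{\mathsf{NL}}
\newcommand{\NP}{\mathsf{NP}}

\title{Perturbation equivalence in labelled Markov chains:\\ a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Language equivalence and probabilistic bisimilarity are two standard ways to compare states of a labelled Markov chain, and in general they differ. Fatmi, Kiefer, Main and Parker recently showed that they agree once equivalence is required for all transition probabilities on a given graph. They described the resulting relation as a greatest fixed point, and proved that two distributions are equivalent in this universal sense exactly when they give equal mass to each of its classes.

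We give a short, self-contained proof of this theorem. It rests on one observation: a linear relation between word probabilities that holds for all transition probabilities can be solved for any state occurring in it, so the outgoing probabilities of that state have no effect. The same argument covers states and distributions, words of bounded and unbounded length, and arbitrary, small and deterministic perturbations. We also give short reductions for the existential problems. We obtain $\NP$-hardness for states from the Hamiltonian cycle problem, and $\exists\IR$-hardness for distributions without the unpublished result on which it previously depended.
\end{abstract}

\section{Introduction}

\paragraph{Behavioural equivalence.}
A \emph{labelled Markov chain} (LMC) moves at random between finitely many states and displays the label of each state it visits. Two states are \emph{language-equivalent} if they display every word with the same probability, a notion that comes from the theory of weighted and probabilistic automata~\cite{Sch61,Paz71}. They are \emph{bisimilar}~\cite{LS89} if, moreover, their probabilistic branching can be matched step by step.

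The second notion is strictly stronger. Suppose that one state tosses a fair coin and then waits a step before displaying the result, while another waits first and tosses afterwards. These states are language-equivalent but not bisimilar. Their equivalence is fragile, however: it disappears as soon as one of the two coins is biased.

\paragraph{Perturbation equivalence.}
Fatmi, Kiefer, Main and Parker~\cite{FKMP26} proved that every such example is fragile. They fix the graph of the chain and let the probabilities on its edges vary. States that are language-equivalent, or bisimilar, for all choices of probabilities are called UL, or UB, respectively. Asking for just one good choice gives the existential notions EL and EB.

Their main theorem, on universal equivalence~\cite[Section~4]{FKMP26}, says that UL and UB are the same relation, and that this relation is the greatest fixed point of a simple operator on the graph. Arbitrarily small perturbations already detect any failure of UL, and so do deterministic ones. Finally, two initial distributions are UL precisely when they agree on every UL class of states.

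The difficulty lies in cycles. To learn about the successors of a state $s$, one would like to change the probabilities at $s$. But the successors may lead back to $s$, so the change may alter their behaviour too. The proof in~\cite[Appendices~A.2, A.3 and~A.6]{FKMP26} controls this with an invariance lemma whose hypothesis is supplied by an outer induction, followed by a calculation in which mass is shifted between two edges. The argument is then adapted to small perturbations and to deterministic ones. For distributions it is used once more, after a classification of the equivalence classes into two types.

\paragraph{Contributions.}
First, we give a simpler proof of the whole of this theorem (Theorem~\ref{thm:main}). Word probabilities are determined by a recursion with one equation for each state. If $s\neq t$ are UL, then we may discard the equation at $s$ and copy the value from $t$ instead. The new recursion does not mention the probabilities at $s$, so they cannot influence any word probability, from any state. For UL distributions $\mu,\nu$, the same holds at every state $q$ with $\mu(q)\neq\nu(q)$. This is Lemma~\ref{lem:key}, and the theorem follows from it by two short inductions. We do not construct a distinguishing perturbation or classify equivalence classes, and small and deterministic perturbations need no separate proof.

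Second, we recover all the complexity results for LMCs in~\cite{FKMP26}; see Table~\ref{tab:complexity}. Two of the reductions differ from the original ones. For EL of states, a few lines on Hamiltonian cycles replace a gadget construction from 3-SAT. For EL of distributions, the original reduction relies on the $\exists\IR$-hardness of non-negative matrix factorisation, which is taken from an unpublished paper. We reduce from the problem ETR-INV~\cite{AAM22} instead. The remaining complexity arguments are known, and we include them with attribution for completeness.

\begin{table}[ht]
\centering
\caption{The complexity classification of~\cite{FKMP26}, and where it is proved here.}
\label{tab:complexity}
\smallskip
\begin{tabular}{lll}
\toprule
 & States & Distributions\\
\midrule
Universal & $\NL$-complete (Corollary~\ref{cor:nl-states}) & $\NL$-complete (Corollary~\ref{cor:nl-dist})\\
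Existential & $\NP$-complete (Theorem~\ref{thm:np}) & $\exists\IR$-complete (Theorem~\ref{thm:etr})\\
\bottomrule
\end{tabular}
\end{table}

\paragraph{Related work.}
The characterisation and the operator behind it are due to~\cite{FKMP26}, which contains the only earlier proof we know of. The step in Proposition~\ref{prop:dist} that moves mass from a state to a successor also comes from there, where it handles one of the two types of classes.

The closest earlier idea to Lemma~\ref{lem:key} is due to Kiefer and Tang~\cite[Lemma~2]{KT20}, in their work on labelled Markov decision processes. They combine two strategies into one, choosing at each state $q$ according to whether the unit vector of $q$ lies in the span of the vectors of word probabilities. Lying outside this span is dual to the hypothesis of our lemma, and the idea that the choice at such a state is immaterial should be credited to them. They use it to build a basis of the span, and do not derive a characterisation in terms of the graph. What we add is a direct form of this idea, and the observation that it yields the characterisation almost at once. Our proof uses no result from either paper.

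Engelen, P\'erez and Rao~\cite{EPR23} study the related question of when two states have the same reachability probability for all probabilities on a given graph. The use of deterministic strategies to encode Hamiltonian cycles is classical; see, e.g., Feinberg~\cite{Fei00}.

\paragraph{Outline.}
Sections~\ref{sec:prelim} and~\ref{sec:problems} fix the notation and define the equivalences. Section~\ref{sec:universal} proves the main theorem and derives its algorithmic consequences. Section~\ref{sec:existential}, which is independent of it, treats the existential problems, and Section~\ref{sec:conclusion} concludes.

\section{Preliminaries}\label{sec:prelim}

\paragraph{Probability.}
For a finite set $A$, we regard the set $\Dist(A)$ of probability distributions on $A$ as a subset of $\IR^A$. The Dirac distribution at $a$ is $\delta_a$. For $x\in\IR^A$ and $C\subseteq A$ we put $x(C)=\sum_{a\in C}x(a)$. The bracket $[\varphi]$ is $1$ if $\varphi$ holds and $0$ otherwise. In decision problems, all probabilities in the input are fractions written in binary.

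\paragraph{Markov chains.}
An LMC $(S,\tau,\ell,L)$ consists of finite non-empty sets $S$ of states and $L$ of labels, a transition function $\tau\colon S\to\Dist(S)$ and a labelling $\ell\colon S\to L$. We abbreviate $\tau(s)(t)$ to $\tau(s,t)$. The set $\suc(s)=\{t\mid\tau(s,t)>0\}$ of \emph{successors} of $s$ is never empty. A \emph{history} is a finite non-empty sequence of states, each a successor of the previous one. A transition function is \emph{deterministic} if all its values are Dirac distributions.

Under a transition function $\sigma$, let $\PP^\sigma_s(w)$ be the probability that the sequence of labels displayed from $s$ begins with $w\in L^*$. The empty word has probability $1$, and for $a\in L$,
\begin{equation}\label{eq:rec}
\PP^\sigma_s(aw)=[\ell(s)=a]\sum_{r\in S}\sigma(s,r)\,\PP^\sigma_r(w).
\end{equation}
For any vector $x\in\IR^S$ we write $\PP^\sigma_x(w)=\sum_s x(s)\,\PP^\sigma_s(w)$.

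\paragraph{Language equivalence and bisimilarity.}
For $\mu,\nu\in\Dist(S)$, we write $\mu\equiv_\sigma\nu$ if $\PP^\sigma_\mu(w)=\PP^\sigma_\nu(w)$ for every $w\in L^*$. We write $s\equiv_\sigma t$ for $\delta_s\equiv_\sigma\delta_t$. An equivalence relation on $S$ is a \emph{$\sigma$-bisimulation} if related states $s,t$ have the same label and satisfy $\sigma(s)(C)=\sigma(t)(C)$ for every class $C$. We write $s\sim_\sigma t$ if some $\sigma$-bisimulation relates $s$ and $t$. By~\eqref{eq:rec} and induction on $|w|$, the map $s\mapsto\PP^\sigma_s(w)$ is constant on the classes of a $\sigma$-bisimulation. Hence $s\sim_\sigma t$ implies $s\equiv_\sigma t$.

\section{Perturbation equivalence problems}\label{sec:problems}

Fix an LMC $(S,\tau,\ell,L)$. A transition function $\sigma$ is \emph{consistent} if each $\sigma(s)$ is supported in $\suc(s)$. Thus the consistent functions form the product $\cons(\tau)=\prod_{s\in S}\Dist(\suc(s))$.

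\begin{definition}[\cite{FKMP26}]
Two distributions, or two states, are \emph{UL} if they are related by $\equiv_\sigma$ for all $\sigma\in\cons(\tau)$, and \emph{EL} if they are so related for some $\sigma\in\cons(\tau)$. Replacing $\equiv_\sigma$ by $\sim_\sigma$ defines \emph{UB} and \emph{EB} for states. For $\varepsilon>0$, the relations \emph{$\varepsilon$-UL} and \emph{$\varepsilon$-UB} quantify only over those $\sigma\in\cons(\tau)$ with $|\sigma(s,t)-\tau(s,t)|\le\varepsilon$ for all $s,t$.
\end{definition}

The next definition lets us treat all the universal variants together.

\begin{definition}
A \emph{spanning family} is a product $K=\prod_{s\in S}K_s\subseteq\cons(\tau)$ in which each $K_s\subseteq\Dist(\suc(s))$ spans the vector space $\IR^{\suc(s)}$.
\end{definition}

The set $\cons(\tau)$ and the set of its deterministic members are spanning families, since their factors contain the Dirac distributions. So are the $\varepsilon$-neighbourhood of $\tau$ in $\cons(\tau)$ and the set of functions with exactly the same support as $\tau$. Indeed, in these two cases $K_s$ contains $\tau(s)$ and, for small $\theta>0$, also $(1-\theta)\tau(s)+\theta\delta_r$ for each $r\in\suc(s)$.

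\section{Universal equivalence}\label{sec:universal}

Let $\Delta$ be the equality relation on $S$. Define $R_0=S\times S$ and
\begin{equation}\label{eq:R}
R_{n+1}=\Delta\cup\{(s,t)\mid \ell(s)=\ell(t)\text{ and }\suc(s)\times\suc(t)\subseteq R_n\},
\end{equation}
and let $R=\bigcap_n R_n$. These relations depend only on the labelled graph.

\begin{theorem}[Main theorem]\label{thm:main}
The relation $R$ is an equivalence, and $R=R_{|S|}$. For every spanning family $K$, the following hold.
\begin{enumerate}
\item[(a)] For $s,t\in S$, these conditions are equivalent:
\[
(s,t)\in R;\qquad s\sim_\sigma t\text{ for all }\sigma\in K;\qquad s\equiv_\sigma t\text{ for all }\sigma\in K.
\]
\item[(b)] For $\mu,\nu\in\Dist(S)$, we have $\mu\equiv_\sigma\nu$ for all $\sigma\in K$ if and only if $\mu(C)=\nu(C)$ for all $C\in S/R$.
\end{enumerate}
In particular, on states, UL, UB, $\varepsilon$-UL and $\varepsilon$-UB all equal $R$, for every $\varepsilon>0$.
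\end{theorem}

Fix a spanning family $K$ for the rest of the section. Call $x\in\IR^S$ \emph{$n$-null} if $\PP^\sigma_x(w)=0$ for all $\sigma\in K$ and all words with $|w|\le n$. We prove part~(a) in Section~\ref{sec:states} and part~(b) in Section~\ref{sec:dist}. Both come from the following lemma: a state that occurs in a null vector behaves as if it moved with certainty to any one of its successors.

\begin{lemma}\label{lem:key}
Let $x$ be $(n+1)$-null and let $x(q)\neq0$. Then, for all $r\in\suc(q)$, $\sigma\in K$, $a\in L$ and $|w|\le n$,
\[
\PP^\sigma_q(aw)=[\ell(q)=a]\,\PP^\sigma_r(w).
\]
\end{lemma}

\begin{proof}
Take $d\in K_q$, and obtain $\sigma'\in K$ from $\sigma$ by replacing $\sigma(q)$ with $d$. We claim that $\PP^{\sigma'}_s(v)=\PP^\sigma_s(v)$ for all states $s$ and all $|v|\le n+1$. We use induction on $|v|$, the empty word being trivial. At every $s\neq q$, the equality follows from~\eqref{eq:rec} and the induction hypothesis. It then holds at $q$ as well, because
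\[
0=\PP^{\sigma'}_x(v)-\PP^{\sigma}_x(v)=x(q)\bigl(\PP^{\sigma'}_q(v)-\PP^{\sigma}_q(v)\bigr).
\]
By the claim, equation~\eqref{eq:rec} for $\sigma'$ at $q$ can be written as
\[
\sum_{r\in\suc(q)}d(r)\Bigl(\PP^\sigma_q(aw)-[\ell(q)=a]\,\PP^\sigma_r(w)\Bigr)=0 .
\]
This holds for every $d\in K_q$, and $K_q$ spans $\IR^{\suc(q)}$. So the coefficient of each $d(r)$ is zero.
\end{proof}

\subsection{Universal equivalence for states}\label{sec:states}

\paragraph{Fixed point characterisation.}
We first identify the relation $R_n$ with equivalence on words of length at most $n$.

\begin{proposition}\label{prop:states}
For all $n\ge0$ and $s,t\in S$, we have $(s,t)\in R_n$ if and only if $\delta_s-\delta_t$ is $n$-null.
\end{proposition}

\begin{proof}
Both conditions hold if $n=0$ or $s=t$. Assume the statement for $n$, and let $s\neq t$.

Suppose that $(s,t)\in R_{n+1}$, and let $\sigma\in K$ and $|w|\le n$. By induction, all states in $\suc(s)\cup\suc(t)$ give $w$ the same probability under $\sigma$. As $\ell(s)=\ell(t)$, equation~\eqref{eq:rec} yields $\PP^\sigma_s(aw)=\PP^\sigma_t(aw)$ for every $a$.

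Conversely, suppose that $\delta_s-\delta_t$ is $(n+1)$-null. The one-letter words show that $s$ and $t$ have the same label $a$. Let $s'\in\suc(s)$ and $t'\in\suc(t)$. Lemma~\ref{lem:key}, applied at $s$ and at $t$, gives
\[
\PP^\sigma_{s'}(w)=\PP^\sigma_s(aw)=\PP^\sigma_t(aw)=\PP^\sigma_{t'}(w)
\qquad(\sigma\in K,\ |w|\le n).
\]
By induction $(s',t')\in R_n$. Hence $(s,t)\in R_{n+1}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}, except part~(b)]
By Proposition~\ref{prop:states}, the $R_n$ form a decreasing chain of equivalence relations, and $(s,t)\in R$ exactly when $s\equiv_\sigma t$ for all $\sigma\in K$. Each strict step of the chain increases the number of classes, and by~\eqref{eq:R} the chain is constant from its first repetition on. Thus $R=R_{|S|}=R_{|S|+1}$. So two distinct $R$-related states have the same label, and all their successors lie in a single class of $R$. This makes $R$ a $\sigma$-bisimulation for every consistent $\sigma$. Since $\sim_\sigma$ implies $\equiv_\sigma$, the three conditions in~(a) are equivalent.
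\end{proof}

In~\cite{FKMP26} the characterisation is phrased with the monotone operator
\[
\Stable(Q)=\Delta\cup\{(s,t)\in Q\mid\suc(s)\times\suc(t)\subseteq Q\}
\]
on the relations between $\Delta$ and label equality, which is $R_1$. For $n\ge1$ we have $R_{n+1}\subseteq R_n\subseteq R_1$, so $\Stable(R_n)=R_{n+1}$. Therefore $R_n=\Stable^{n-1}(R_1)$, and $R$ is the greatest fixed point of $\Stable$. That paper also uses words of length exactly $n$ rather than at most $n$. This makes no difference, as $\PP^\sigma_x(w)=\sum_{b\in L}\PP^\sigma_x(wb)$.

\begin{corollary}\label{cor:witness}
For $s,t\in S$, the following are equivalent.
\begin{enumerate}
\item[(i)] The states $s$ and $t$ are not UL.
\item[(ii)] Some deterministic $\sigma\in\cons(\tau)$ and some word $w$ satisfy $\PP^\sigma_s(w)=1$ and $\PP^\sigma_t(w)=0$.
\item[(iii)] There are histories $s_1\ldots s_k$ from $s$ and $t_1\ldots t_k$ from $t$, with $k\le|S|$, such that $s_i\neq t_i$ for all $i$ and $\ell(s_k)\neq\ell(t_k)$.
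\end{enumerate}
\end{corollary}

\begin{proof}
Under a deterministic function, each state displays a single infinite word. So (ii) says that $s\not\equiv_\sigma t$ for some $\sigma$ in the spanning family of deterministic functions. By Theorem~\ref{thm:main}(a), both (i) and (ii) are thus equivalent to $(s,t)\notin R_{|S|}$. By~\eqref{eq:R}, a pair lies outside $R_{n+1}$ exactly when its states are distinct and either their labels differ or some pair of their successors lies outside $R_n$. Unfolding this $|S|$ times gives~(iii).
\end{proof}

\paragraph{Algorithms and complexity.}
Iterating~\eqref{eq:R} is a partition refinement algorithm that computes $R$ in at most $|S|$ rounds. The space bound is derived as in~\cite{FKMP26}. We use that directed reachability is $\NL$-complete~\cite{Jon75} and that $\NL$ is closed under complement~\cite{Imm88,Sze88}.

\begin{corollary}\label{cor:nl-states}
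The UL problem for states, which is also the UB problem, is $\NL$-complete.
\end{corollary}

\begin{proof}
The histories in Corollary~\ref{cor:witness}(iii) can be guessed step by step, storing two states and a counter. For hardness, take a directed graph with vertices $s$ and $v$. Add an isolated vertex $t$, put a self-loop on every vertex, and give $v$ the label $1$ and all other vertices the label $0$. With uniform probabilities, $s$ and $t$ are UL if and only if $v$ is unreachable from $s$.
\end{proof}

\subsection{Universal equivalence for distributions}\label{sec:dist}

\paragraph{Characterisation of language equivalence.}
Again we prove a statement for each word length.

\begin{proposition}\label{prop:dist}
For all $n\ge0$, a vector $x\in\IR^S$ is $n$-null if and only if $x(C)=0$ for all $C\in S/R_n$.
\end{proposition}

\begin{proof}
For $\sigma\in K$ and $|w|\le n$, the map $s\mapsto\PP^\sigma_s(w)$ is constant on the classes of $R_n$, by Proposition~\ref{prop:states}. This gives the ``if'' direction. We prove the converse by induction. For $n=0$, the empty word gives $x(S)=0$.

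Let $x$ be $(n+1)$-null, let $T=\{s\mid x(s)\neq0\}$, and choose a successor $f(s)$ of each state $s$. By Lemma~\ref{lem:key},
\begin{equation}\label{eq:shift}
\PP^\sigma_s(aw)=[\ell(s)=a]\,\PP^\sigma_{f(s)}(w)
\qquad(s\in T,\ \sigma\in K,\ a\in L,\ |w|\le n).
\end{equation}
By~\eqref{eq:shift} and Proposition~\ref{prop:states}, two states $s,t\in T$ are $R_{n+1}$-related exactly when $\ell(s)=\ell(t)$ and $(f(s),f(t))\in R_n$. So each class of $R_{n+1}$ that meets $T$ meets it in a set
\[
T_{a,D}=\{s\in T\mid \ell(s)=a,\ f(s)\in D\}\qquad(a\in L,\ D\in S/R_n),
\]
and it suffices to show that $x(T_{a,D})=0$. Let $y_a=\sum_{s\in T,\,\ell(s)=a}x(s)\,\delta_{f(s)}$. By~\eqref{eq:shift}, we have $\PP^\sigma_{y_a}(w)=\PP^\sigma_x(aw)=0$ for $\sigma\in K$ and $|w|\le n$. Thus $y_a$ is $n$-null, and by induction $x(T_{a,D})=y_a(D)=0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}(b)]
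Apply Proposition~\ref{prop:dist} to $x=\mu-\nu$ for every $n\ge|S|$, where $R_n=R$.
\end{proof}

\paragraph{Algorithm and complexity.}
We follow~\cite{FKMP26} once more. Sums and products of lists of binary integers are computable in logarithmic space~\cite{CSV84,HAB02}. By clearing denominators, one can therefore test in logarithmic space whether a list of fractions sums to zero. Moreover, a logarithmic-space algorithm with an $\NL$ oracle decides a problem in $\NL$~\cite{Imm88}.

\begin{corollary}\label{cor:nl-dist}
The UL problem for distributions is $\NL$-complete.
\end{corollary}

\begin{proof}
For each state $s$, test whether the numbers $\mu(t)-\nu(t)$ with $(s,t)\in R$ sum to zero. Entries of this list are recomputed on demand, with Corollary~\ref{cor:nl-states} as the oracle. Correctness is Theorem~\ref{thm:main}(b). Hardness holds already for Dirac distributions.
\end{proof}

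\section{Existential equivalence}\label{sec:existential}

We turn to the remaining entries of Table~\ref{tab:complexity}. In both reductions we specify only the successors of each state, and take $\tau$ to be uniform on them.

\subsection{Deterministic witnesses for states}

The next statement and its lexicographic proof are from~\cite[Section~5.1]{FKMP26}. We phrase the proof with infinite words, which produces the bisimulation directly.

\begin{proposition}\label{prop:det}
If, under some $\sigma\in\cons(\tau)$, the same finite words have positive probability from $s$ and from $t$, then $s\sim_{\sigma'}t$ for some deterministic $\sigma'\in\cons(\tau)$. In particular, EL and EB coincide on states, and both have deterministic witnesses.
\end{proposition}

\begin{proof}
Order $L$. Let $m_q$ be the lexicographically least infinite word all of whose prefixes have positive probability from $q$ under $\sigma$. It is obtained greedily, since a word of positive probability always has a one-letter extension of positive probability. Then $m_s=m_t$, and~\eqref{eq:rec} gives $m_q=\ell(q)\cdot\min\{m_r\mid\sigma(q,r)>0\}$. Let $\sigma'$ send each $q$ to a state $r$ attaining this minimum. The relation $\{(p,q)\mid m_p=m_q\}$ is then a $\sigma'$-bisimulation.
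\end{proof}

\subsection{The complexity of the existential problems}

\paragraph{Equivalence of states.}
We reduce from the $\NP$-complete problem of deciding whether a directed graph has a Hamiltonian cycle~\cite{Kar72}.

\begin{theorem}\label{thm:np}
The EL problem for states, which is also the EB problem, is $\NP$-complete. It is $\NP$-hard even with two labels.
\end{theorem}

\begin{proof}
For membership, guess a deterministic consistent function and compare the first $|S|^2$ labels displayed from the two states. After that, the pairs of current states repeat.

For hardness, let $G$ be a directed graph with $N\ge2$ vertices. We may assume that each vertex has an outgoing edge. Pick a vertex $s$, and add a disjoint cycle of length $N$ through a new vertex $t$. Label $s$ and $t$ with $1$, and all other vertices with $0$. Then $t$ always displays $(10^{N-1})^\omega$. Under a deterministic function, $s$ displays this word exactly when its path first returns to $s$ after $N$ steps. Such a path repeats no vertex earlier, or it would be trapped in a cycle avoiding $s$. It is therefore a Hamiltonian cycle of $G$, and conversely every Hamiltonian cycle defines such a function. Proposition~\ref{prop:det} completes the proof.
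\end{proof}

\paragraph{Equivalence of distributions.}
An instance of ETR-INV is a finite system of equations of the forms $x_i=1$, $x_i+x_j=x_k$ and $x_ix_j=1$. Deciding whether it has a solution with all variables in $[\frac12,2]$ is $\exists\IR$-complete~\cite{AAM22}. The problem stays hard if the range is changed to $[0,2]$, because adding an equation $x_ix_i'=1$ with a fresh $x_i'$ for each $i$ enforces the lower bounds.

\begin{theorem}\label{thm:etr}
The EL problem for distributions is $\exists\IR$-complete.
\end{theorem}

\begin{proof}
Membership is known~\cite{KT20}, and we recall a certificate in the style of~\cite{KW14}. Let $M_a$ be the matrix with entries $[\ell(s)=a]\,\sigma(s,t)$, so that $\PP^\sigma_x(a_1\ldots a_k)=xM_{a_1}\cdots M_{a_k}\mathbf 1$ for row vectors $x$. Then $\mu\equiv_\sigma\nu$ exactly when $\mu-\nu$ lies in a subspace that is orthogonal to $\mathbf 1$ and closed under every $M_a$. Writing this subspace as the row space of a square matrix $Z$, we ask for $\sigma\in\cons(\tau)$, a vector $c$ and matrices $Z,B_a$ with $\mu-\nu=cZ$, $Z\mathbf 1=0$ and $ZM_a=B_aZ$ for all $a$. This is an existential formula of polynomial size.

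For hardness, take a system of $m\ge1$ equations as above, with range $[0,2]$. Create an absorbing state $d_0$ with label $0$, and the following states with label $1$:
\begin{itemize}
\item $d_1,d_2,d_3$, where the only successor of $d_k$ is $d_{k-1}$;
\item for each variable $x_i$, a state $v_i$ with successors $d_0$ and $d_1$;
\item for each equation $e$ of the form $x_ix_j=1$, a state $u_e$ with successors $d_0$ and $v_j$.
\end{itemize}
Consistent functions $\sigma$ correspond to arbitrary choices of $x_i,y_e\in[0,2]$, through $\sigma(v_i,d_1)=x_i/2$ and $\sigma(u_e,v_j)=y_e/2$. The state $d_k$ displays $W_k=1^k0^\omega$. The probabilities of $(W_1,W_2,W_3)$ are
\[
\Bigl(1-\frac{x_i}{2},\ \frac{x_i}{2},\ 0\Bigr)\text{ from }v_i,
\qquad
\Bigl(1-\frac{y_e}{2},\ \frac{y_e}{2}-\frac{y_ex_j}{4},\ \frac{y_ex_j}{4}\Bigr)\text{ from }u_e .
\]
To each equation $e$ we attach two distributions, writing $q$ for $\delta_q$. The last column follows by comparing the probabilities of $W_1$ and $W_3$, which determine that of $W_2$.
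\[
\begin{array}{llll}
\toprule
e & \mu_e & \nu_e & \mu_e\equiv_\sigma\nu_e\text{ if and only if}\\
\midrule
x_i=1 & v_i & \tfrac12(d_1+d_2) & x_i=1\\[2pt]
x_i+x_j=x_k & \tfrac12(v_i+v_j) & \tfrac12(v_k+d_1) & x_i+x_j=x_k\\[2pt]
x_ix_j=1 & \tfrac15(4u_e+d_2) & \tfrac15(4v_i+d_3) & y_e=x_i\text{ and }y_ex_j=1\\
\bottomrule
\end{array}
\]
Finally, for each equation $e$ and each state $q$ so far, add a state $(e,q)$ with the fresh label $e$ and the single successor $q$. Put $\mu(e,q)=\mu_e(q)/m$ and $\nu(e,q)=\nu_e(q)/m$. Then $\PP^\sigma_\mu(ew)=\PP^\sigma_{\mu_e}(w)/m$, and likewise for $\nu$. So $\mu\equiv_\sigma\nu$ holds exactly when $\mu_e\equiv_\sigma\nu_e$ for all $e$. Hence $\mu$ and $\nu$ are EL if and only if the system has a solution.
\end{proof}

\section{Conclusion}\label{sec:conclusion}

We have derived the characterisation of universal perturbation equivalence from one fact: a state that occurs in a universally valid linear relation has a redundant equation in the recursion for word probabilities. The proof uses only that probabilities can be chosen independently at each state, from a set that spans. We have also given short proofs of the accompanying complexity classification.

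Independence is needed in Lemma~\ref{lem:key}, where one state is changed while the others stay fixed. If the two coins of the introduction share one bias, the two states remain language-equivalent for every value of it without becoming bisimilar in general. It would be interesting to know which forms of parameter sharing still allow a characterisation in terms of the graph.

\end{document}
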